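# Vector Gaussian CEO Problem Under Logarithmic Loss with Correlated Noises

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uğur, Estella Aguerri and Zaidi found the rate-distortion region of the vector Gaussian CEO problem under logarithmic loss when the agents' observations are conditionally independent. We determine the region for a strictly larger class of models, in which the noises may be correlated. The class contains an open neighborhood of every conditionally independent model whose channel matrices have full row rank, as well as models with arbitrarily strong correlation. We also find the optimal sum-rate in two further regimes: at all rates, for scalar agents with weakly correlated noises and arbitrary gains; and at high rates, under a condition that is sharp for two scalar agents apart from a boundary case. The results carry over to squared error. In particular, consider distributed compression of $Y_1-cY_2$, with unit variances, correlation $\rho>0$ and $0<c\le1$. At low distortion, Gaussian Berger-Tung coding is sum-rate optimal if $\rho c<1/2$ and strictly suboptimal if $\rho c>1/2$.

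## I. Introduction

Consider a Gaussian vector $X$ that $K\ge2$ agents observe through Gaussian noise. Each agent sends a rate-limited message to a decoder, the Chief Executive Officer (CEO), who also holds side information $Y_0$. The CEO announces a probability density for the source and pays the logarithmic loss.

Uğur, Estella Aguerri and Zaidi [1, Theorem 2] proved that Gaussian test channels are optimal when the observations are independent given $(X,Y_0)$. The discrete result of Courtade and Weissman [2] and the scalar quadratic results [3], [4] also assume conditional independence. Any interference shared by the agents violates this assumption. It cannot simply be deleted, because lattice codes beat Gaussian test channels for some correlated observations [5]. We ask how much correlation the Gaussian solution tolerates.

### A. Main Contributions

Theorem 1 gives the entire rate-distortion region under either of two conditions. The first is that some block-diagonal matrix lies between the noise covariance and the observation covariance. The theorem of [1] is the case in which the noise covariance is itself that matrix. The second allows every pattern of noise correlation up to an explicit size. Proposition 1 shows that this size must depend on the channel matrices.

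For the sum-rate with scalar agents, Theorem 2 removes that dependence. Theorem 3 treats high sum-rates with no smallness assumption, and for two scalar agents it locates the threshold beyond which structured codes are better.

The region under arbitrary correlation remains open, and we have not optimized the numerical constants.

### B. Related Works

The converse of [1] evaluates the single-letter region of [2] by the Fisher information technique of Ekrem and Ulukus [6]. That region is unavailable for correlated noises, so we work directly with block codes.

Under squared error, the scalar problem is solved when the variables embed in a Gauss-Markov tree [7]. For $K\ge4$, such covariances have measure zero. For two positively correlated sources, positive linear combinations are solved in [8]. For the difference $Y_1-cY_2$, Krithivasan and Pradhan [5] gave a lattice scheme, which for $c=1$ wins at low distortion when $\rho>3/5$. Wagner [9] and Yang and Xiong [10] obtained constant-gap results, and [10] proved tightness for certain $c$ at large distortion. High-resolution and weak-dependence results for direct coding, and high-resolution results for independent noises, appear in [11], [12]. A recent finite-alphabet counterpart is [13].

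Several of our ingredients are borrowed. Conditioning on a virtual variable that makes the observations independent comes from [8], [14]. Combining Gaussian optimality conditions with integration along a monotone path follows [12]. The monotonicity in Lemma 2 is the score projection argument of Stam and Blachman [15]. The new step is to compare each agent's own estimation error with the joint one, and to charge the loss caused by correlation to slack elsewhere in the converse.

Theorem 3 has a lossless binary analogue. For the modulo-two sum, [16, Problem 16.23] gives a condition under which Slepian-Wolf coding is optimal, and Tsujino and Watanabe [17] recently proved it necessary. Our code is of Ahlswede-Han type [18], with a Körner-Marton layer [19]. It gains by the same mechanism as theirs: the first layer leaves an ambiguity that rarely affects the desired function.

### C. Outline and Notation

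Section II describes the model, Section III states the results, and Section IV applies them to squared error. Proofs are in the appendices.

Logarithms are natural, $|\cdot|$ applied to a matrix is its determinant, and $\|\cdot\|$ is the operator norm. Let $\mathcal K=\{1,\dots,K\}$. For a matrix $A$ partitioned according to the agents, $A_{\mathcal T}$ is the principal submatrix indexed by $\mathcal T\subseteq\mathcal K$, $A_k$ is the $k$-th diagonal block, and $\mathrm{bd}(A)$ is the block-diagonal part. The projection onto block $k$ is $\Pi_k$. The cone of block-diagonal positive semidefinite matrices is $\mathcal B$.

## II. Problem Formulation

Let $(X,Y_0,Y_1,\dots,Y_K)$ be a zero-mean, circularly symmetric complex Gaussian vector with nonsingular covariance, where $Y_0$ may be absent. Thus $Y_k=H_kX+N_k$, with noises that are independent of $X$ but arbitrarily correlated with one another. Write $Y=(Y_1,\dots,Y_K)$, let $\Sigma_y$ be its covariance, and put

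$$S=\mathrm{Cov}(Y|Y_0),\qquad \Sigma=\mathrm{Cov}(Y|X,Y_0).$$

Then $0\prec\Sigma\preceq S\preceq\Sigma_y$. Each agent may apply an invertible linear map to its observation, so we normalize $\Sigma_k=I$. Define

$$\varepsilon=\|\Sigma-I\|,\qquad s=1-\max_k\big\|[S^{-1}]_k\big\|.$$

Conditional independence means $\varepsilon=0$. The inequality $s>0$ means that, given $Y_0$, the source predicts each $Y_k$ strictly better than the other observations do.

**Definition 1.** A code of blocklength $n$ acts on $n$ independent copies of the model. Agent $k$ sends a function $M_k$ of $Y_k^n$ that takes at most $e^{nR_k}$ values. From $M=(M_1,\dots,M_K)$ and $Y_0^n$, the decoder forms a density $\hat x(\cdot)$ for $X^n$. The distortion is $-\frac1n\mathbb E\log\hat x(X^n)$.

**Definition 2.** The region $\mathcal{RD}^\star$ is the closure of the set of tuples $(R_1,\dots,R_K,D)$ for which some code has distortion at most $D$. We write

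$$\Delta^\star(R_{\mathcal K})=h(X|Y_0)-\min\{D:(R_{\mathcal K},D)\in\mathcal{RD}^\star\}.$$

All codes constructed below output product densities, so the results also hold for the letter-wise loss.

## III. Main Results

### A. Rate-Distortion Region

**Definition 3.** For $B\in\mathcal B$ and $\mathcal T\subseteq\mathcal K$, let

$$f_{\mathcal T}(B)=\sum_{k\notin\mathcal T}R_k+\log|I+S_{\mathcal T}B_{\mathcal T}|-\log|I+\Sigma B|,$$

and let

$$\Delta^{\mathrm G}(R_{\mathcal K})=\max_{B\in\mathcal B}\ \min_{\mathcal T\subseteq\mathcal K}f_{\mathcal T}(B).\tag{1}$$

The maxima of $\Delta^\star$ and $\Delta^{\mathrm G}$ over rates with sum $R$ are denoted by $\Delta^\star_{\rm sum}(R)$ and $\Delta^{\mathrm G}_{\rm sum}(R)$.

The maximum in (1) exists because $f_\emptyset(B)\to-\infty$ as $\|B\|\to\infty$. The matrix $B$ describes the test channels $U_k=B_k^{1/2}Y_k+\tilde N_k$, with independent standard Gaussian noises. For these, $f_{\mathcal K}(B)=I(X;U_{\mathcal K}|Y_0)$, and the inequalities $f_{\mathcal T}\ge f_{\mathcal K}$ are the Berger-Tung constraints

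$$\sum_{k\notin\mathcal T}R_k\ge I(Y_{\mathcal T^c};U_{\mathcal T^c}|U_{\mathcal T},Y_0),\qquad\mathcal T\subseteq\mathcal K.\tag{2}$$

We use the Berger-Tung theorem [20], [21] in its standard form for sources with finite second moments and additive Gaussian test channels. If (2) holds, then codes with rates arbitrarily close to $R_{\mathcal K}$ attain, to any accuracy, the error covariance of any fixed linear estimate based on $(U_{\mathcal K},Y_0)$.

**Lemma 1.** *The following hold for every model.*

1. *Every maximizer in (1) satisfies (2), and $\Delta^\star\ge\Delta^{\mathrm G}$.*
2. *We have $\Delta^{\mathrm G}_{\rm sum}(R)=\max_{B\in\mathcal B}\min\{f_\emptyset(B),f_{\mathcal K}(B)\}$, and every maximizer satisfies $\log|I+SB|\le R$.*

*Proof.* See Appendix A. ∎

The next theorem is our main result.

**Theorem 1.** *Suppose that at least one of the following holds:*

*(i) there is a block-diagonal $\Lambda$ with $\Sigma\preceq\Lambda\preceq S$;*

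*(ii) $s>0$ and $\varepsilon\le\dfrac{s}{3K}\min\{1,\sqrt{Ks}\}$.*

*Then $\Delta^\star=\Delta^{\mathrm G}$ at all rates. That is, $(R_{\mathcal K},D)\in\mathcal{RD}^\star$ if and only if some $B\in\mathcal B$ satisfies, for all $\mathcal T\subseteq\mathcal K$,*

$$D+\sum_{k\notin\mathcal T}R_k\ \ge\ h(X|Y_0)+\log|I+\Sigma B|-\log|I+S_{\mathcal T}B_{\mathcal T}|.$$

*Proof.* The direct part is Lemma 1. The converse is proved in Appendices B and C. ∎

**Remark 1.** If $\varepsilon=0$, condition (i) holds with $\Lambda=I$. Setting $\Omega_k=B_k(I+B_k)^{-1}$ gives

$$f_{\mathcal T}=\sum_{k\notin\mathcal T}\big(R_k+\log|I-\Omega_k|\big)+I(X;U_{\mathcal T}|Y_0),$$

which recovers [1, Theorem 2]. Condition (i) also holds whenever $S-\Sigma\succeq(\lambda_{\max}(\Sigma)-\lambda_{\min}(\Sigma))I$. Hence any noise correlation is covered once the signal is strong enough in all directions.

**Remark 2.** Let $\tilde H_k$ be the coefficient of $X$ in $\mathbb E[Y_k|X,Y_0]$; it equals $H_k$ when $N_k$ is independent of $N_0$. If $\varepsilon=0$, then

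$$([S^{-1}]_k)^{-1}=I+\tilde H_k\,\mathrm{Cov}(X|Y_0,Y_{\mathcal K\setminus k})\,\tilde H_k^\dagger,$$

so $s>0$ exactly when every $\tilde H_k$ has full row rank. By continuity, (ii) holds on a neighborhood of each such model in the space of all covariance matrices.

The tolerance in (ii) cannot be replaced by one that depends only on $K$.

**Proposition 1.** *Let $Y_1=X+N_1$ and $Y_2=\tau X+N_2$, with no side information. Here $X,N_1,N_2$ are scalars of unit variance, and the noises have correlation $\rho$ with $0<|\rho|<1$. For all sufficiently small $|\tau|$, there are rates at which $\Delta^\star>\Delta^{\mathrm G}$.*

*Proof.* See Appendix D. ∎

### B. Sum-Rate for Arbitrary Channel Gains

The obstruction in Proposition 1 does not affect the sum-rate.

**Theorem 2.** *Let $Y_1,\dots,Y_K$ be scalars, and let $X$ and $Y_0$ have any dimension. If $\varepsilon\le1/(8K)$, then $\Delta^\star_{\rm sum}(R)=\Delta^{\mathrm G}_{\rm sum}(R)$ for all $R\ge0$.*

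*Proof.* See Appendix E. ∎

### C. A Sharp Threshold at High Rates

Let $\bar X=\mathbb E[X|Y_0,Y]$ and $G=\Sigma^{-1}-S^{-1}\succeq0$. Given $Y_0$, the vectors $\bar X$ and $GY$ determine each other. Thus $G_k\succ0$ means that $\bar X$ depends on every direction of $Y_k$.

**Theorem 3.** *Assume that $G_k\succ0$ for all $k$.*

1. *Suppose that, for some ordering of the agents and all $k$,*
$$\mathrm{Cov}(Y_k|\bar X,Y_0,\dots,Y_{k-1})\prec\mathrm{Cov}(Y_k|Y_0,Y_{\mathcal K\setminus k}).\tag{3}$$
*Then $\Delta^\star_{\rm sum}(R)=\Delta^{\mathrm G}_{\rm sum}(R)$ for all sufficiently large $R$.*

2. *Let $K=2$, with $X,Y_1,Y_2$ scalar and no side information. If $\mathrm{Var}(Y_k|\bar X)>\mathrm{Var}(Y_k|Y_{3-k})$ for both $k$, then $\Delta^\star_{\rm sum}(R)>\Delta^{\mathrm G}_{\rm sum}(R)$ for all sufficiently large $R$.*

*Proof.* See Appendix F. ∎

**Remark 3.** For the last agent, (3) is automatic because its left side vanishes. For two scalar agents, part 1 therefore applies as soon as $\mathrm{Var}(Y_k|\bar X)<\mathrm{Var}(Y_k|Y_{3-k})$ for one $k$. The two parts leave only a boundary case undecided. For general $K$, the hypotheses of part 1 hold whenever $s>0$, whatever the value of $\varepsilon$.

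## IV. Applications

### A. Quadratic CEO Problem with Determinant Constraint

As in [1], let the decoder estimate $X^n$, and require the time-averaged error covariance $D^{(n)}$ to satisfy $|D^{(n)}|\le D$.

**Corollary 1.** *Under (i) or (ii), the infimum of achievable $D$ is*

$$|\mathrm{Cov}(X|Y_0)|\,e^{-\Delta^{\mathrm G}(R_{\mathcal K})}.$$

*Under a sum-rate constraint, the same formula holds with $\Delta^{\mathrm G}_{\rm sum}(R)$ whenever Theorem 2 or part 1 of Theorem 3 applies.*

*Proof.* Gaussian densities with covariance $D^{(n)}$, centered at the estimates, have logarithmic loss $\log|\pi eD^{(n)}|$. This gives the converse. By Lemma 1, the error covariance $\mathrm{Cov}(X|U_{\mathcal K},Y_0)$ is achievable, and its determinant has the stated value. ∎

For scalar $X$, this extends the quadratic Gaussian CEO region of [3], [4] to an open set of noise covariances.

### B. Distributed Compression of a Gaussian Difference

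Let $Y_1,Y_2$ be real Gaussian sources with unit variances and correlation $\rho\in(0,1)$. The decoder wants $Y_1-cY_2$ with mean squared error $D$, where $c>0$. By symmetry and scaling, take $c\le1$. Let $R_{\rm BT}(D)$ be the Berger-Tung sum-rate with Gaussian test channels. For small $D$ it equals [5]

$$R_{\rm BT}(D)=\frac12\log\frac{4c\,((1-\rho^2)c-\rho D)}{D^2}.$$

**Corollary 2.** *The minimum sum-rate equals $R_{\rm BT}(D)$ for all $D$ if $\rho<1/16$, and for all sufficiently small $D$ if $\rho c<1/2$. If $\rho c>1/2$, it lies below $R_{\rm BT}(D)$ by at least a positive constant for all sufficiently small $D$.*

*Proof.* Pair consecutive real samples into complex ones, and let $X$ be $Y_1-cY_2$ plus independent Gaussian noise. The squared errors for $X$ and for $\bar X=Y_1-cY_2$ then differ by a constant.

As the variance of the added noise grows, $\varepsilon\to\rho$. Theorem 2 and Corollary 1 give the first claim.

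Next, with $\sigma^2=1+c^2-2\rho c$,

$$\mathrm{Var}(Y_1|\bar X)=\frac{c^2(1-\rho^2)}{\sigma^2},\qquad \mathrm{Var}(Y_2|\bar X)=\frac{1-\rho^2}{\sigma^2}.$$

If $\rho c<1/2$, the first variance is below $1-\rho^2$, so part 1 of Theorem 3 applies. If $\rho c>1/2$, both exceed $1-\rho^2$. The code of Appendix F then has smaller squared error than the Gaussian scheme and saves a constant rate. ∎

## Appendix A: Proof of Lemma 1

Let $B$ attain (1), and call $\mathcal T$ active if it attains the inner minimum. The function $\mathcal T\mapsto f_{\mathcal T}(B)$ is submodular, so the union $\mathcal T^*$ of all active sets is active.

Suppose that $k\notin\mathcal T^*$. If $B_k\ne0$, shrinking $B_k$ slightly raises every active $f_{\mathcal T}$, which contradicts optimality. If $B_k=0$, then $f_{\mathcal T^*\cup\{k\}}=f_{\mathcal T^*}-R_k$, so $\mathcal T^*\cup\{k\}$ is active, again a contradiction.

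Hence $\mathcal K$ is active, which is (2). A Berger-Tung code followed by a Gaussian density centered at the estimate achieves the loss $h(X|U_{\mathcal K},Y_0)=h(X|Y_0)-\Delta^{\mathrm G}$.

In part 2, the inequality "$\le$" is immediate. A maximizer of $\min\{f_\emptyset,f_{\mathcal K}\}$ has $f_{\mathcal K}\le f_\emptyset$, since otherwise $B\neq0$ and shrinking $B$ would improve it. Thus $\log|I+SB|\le R$. We can therefore choose rates $R_k\ge I(Y_k;U_k|U_1,\dots,U_{k-1},Y_0)$ with sum $R$. These satisfy (2), which proves "$\ge$".

## Appendix B: Tools for the Converse Proofs

### 1) Virtual side information

Fix a code and a matrix $B\in\mathcal B$. For a positive definite matrix $C$ indexed by the agents in $\mathcal T$, put

$$\Phi(C)=(C^{-1}+B_{\mathcal T})^{-1}.$$

This map is an order isomorphism from $\{0\prec C\preceq[\Sigma_y]_{\mathcal T}\}$ onto the convex set $\{0\prec Q\preceq\Phi([\Sigma_y]_{\mathcal T})\}$.

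For $C$ in the first set, write $Y_{\mathcal T}=Z+N$, where $Z$ and $N$ are independent Gaussian vectors, $\mathrm{Cov}(N)=C$, and the pairs are independent over time. At $Q=\Phi(C)$, define

$$g^{\mathcal T}(Q)=\tfrac1nH(M_{\mathcal T}|Z^n)-\log|I+CB_{\mathcal T}|,\qquad F^{\mathcal T}(Q)=Q^{-1}-Q^{-1}EQ^{-1},$$

where $E=\frac1n\sum_i\mathrm{mmse}(Y_{\mathcal T,i}|M_{\mathcal T},Z^n)$ is the average error covariance matrix.

Any memoryless jointly Gaussian side information with error covariance $C$ gives the same values, because its conditional mean is a sufficient statistic. We omit the superscript when $\mathcal T=\mathcal K$, write $g^k,F^k$ when $\mathcal T=\{k\}$, and set $g^\emptyset=0$.

**Lemma 2.** *The following hold on the above domains.*

*(a) If $Q\preceq Q'$, then $F^{\mathcal T}(Q)\succeq F^{\mathcal T}(Q')$ and*

$$g^{\mathcal T}(Q')-g^{\mathcal T}(Q)=\int_0^1\mathrm{tr}\big[F^{\mathcal T}(Q+t(Q'-Q))(Q'-Q)\big]dt.$$

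*In particular, this difference lies between $\mathrm{tr}[F^{\mathcal T}(Q')(Q'-Q)]$ and $\mathrm{tr}[F^{\mathcal T}(Q)(Q'-Q)]$.*

*(b) If $Q$ is block diagonal, then $g^{\mathcal T}(Q)=\sum_{k\in\mathcal T}g^k(Q_k)$, and $F^{\mathcal T}(Q)$ is block diagonal with blocks $F^k(Q_k)$.*

*(c) $[F(\Phi(C))]_k\succeq F^k(\Phi(C_k))$.*

*(d) $g^{\mathcal T}(Q)\ge\mathrm{tr}[F^{\mathcal T}(Q)Q]$.*

*(e) If $\Psi_k\succeq0$ and $\Psi_kB_k=0$, then $\mathrm{tr}[F^k(Q)\Psi_k]\ge0$.*

*Proof.* We drop $\mathcal T$ from the notation. Let

$$V_i=BY_i+C^{-1}N_i=Q^{-1}Y_i-C^{-1}Z_i,\qquad \hat V_i=\mathbb E[V_i|M,Z^n].$$

The covariance of $V_i$ is $B\Sigma_yB+2B+C^{-1}$, and its average error covariance is $Q^{-1}EQ^{-1}$. Therefore

$$\frac1n\sum_i\mathrm{Cov}(\hat V_i)=B\Sigma_yB+B+F(Q).\tag{4}$$

The left side is positive semidefinite, which proves (e).

For $C\preceq C'$, couple the two decompositions by $Y=Z'+N''+N$ with independent summands, where $Z=Z'+N''$ and $N'=N''+N$. Since $\mathbb E[C^{-1}N|N']=C'^{-1}N'$, we have $\mathbb E[V_i|Y^n,Z'^n]=V_i'$. Also $\hat V_i=\mathbb E[V_i|M,Z^n,Z'^n]$. It follows that $\hat V_i'=\mathbb E[\hat V_i|M,Z'^n]$. Conditional expectation reduces covariance, so (4) gives the monotonicity in (a).

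Similarly, the conditional mean of the $k$-th block of $C^{-1}N$, given the $k$-th block of $N$, is $C_k^{-1}$ times that block. Hence conditioning the $k$-th block of $\hat V_i$ on $(M_k,Z_k^n)$ yields the corresponding variable for agent $k$ alone at $C_k$. With (4), this proves (c).

If $C$ is block diagonal, the pairs $(Y_k^n,M_k)$ are independent given $Z^n$, and the law of the $k$-th pair depends only on $Z_k^n$. This proves (b).

Since $H(M|Z^n)=I(Y^n;M|Z^n)$,

$$g(Q)=\log|\pi eQ|-\tfrac1nh(Y^n|M,Z^n).\tag{5}$$

The Gaussian entropy bound and concavity of the log-determinant give $g(Q)\ge-\log|Q^{-1}E|\ge\mathrm{tr}(I-Q^{-1}E)$. This is (d).

Finally, regard $E$ and $u=-\frac1nh(Y^n|M,Z^n)$ as functions of $J=C^{-1}$. Passing from $J$ to $J+L$, with $L\succeq0$, amounts to also observing $L^{1/2}Y$ in standard Gaussian noise. The I-MMSE identity [22] states that, in a complex Gaussian channel, the derivative of mutual information in the signal-to-noise ratio is the minimum mean squared error. It gives

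$$\mathrm{tr}[LE(J+L)]\le u(J+L)-u(J)\le\mathrm{tr}[LE(J)].$$

Apply this on fine partitions of the monotone curve $J_t=Q_t^{-1}-B$, where $Q_t=Q+t(Q'-Q)$. The matrix $E(J_t)$ is bounded and monotone in $t$, so both Riemann sums converge to $\int_0^1\mathrm{tr}[E(J_t)\dot J_t]dt$. Substituting $\dot J_t=-Q_t^{-1}(Q'-Q)Q_t^{-1}$ and using (5) completes the proof of (a). ∎

### 2) Reduction to one inequality

Now let $B$ be a maximizer in (1), and set

$$P=\Phi(\Sigma),\qquad P^{\mathcal T}=\Phi(S_{\mathcal T}).$$

The derivative of $f_{\mathcal T}$ in a block-diagonal direction $L$ is $\mathrm{tr}(P^{\mathcal T}L_{\mathcal T})-\mathrm{tr}(PL)$. No feasible direction makes all the active derivatives positive.

Apply the minimax theorem on $\{B'\in\mathcal B:\|B'-B\|\le1\}$. It gives a probability vector $(\lambda_{\mathcal T})$, supported on the active sets, such that the block-diagonal matrix $\Psi$ defined by

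$$P_k=\sum_{\mathcal T\ni k}\lambda_{\mathcal T}P^{\mathcal T}_k+\Psi_k\tag{6}$$

satisfies $\mathrm{tr}[\Psi(B'-B)]\ge0$ for all such $B'$. Hence $\Psi\succeq0$ and $\Psi B=0$.

A code with distortion at most $D$ has $nD\ge h(X^n|M,Y_0^n)$. For every $\mathcal T$, therefore,

$$h(X|Y_0)-D\le\tfrac1n\big[H(M|Y_0^n)-H(M|X^n,Y_0^n)\big]\le f_{\mathcal T}(B)+g^{\mathcal T}(P^{\mathcal T})-g(P).$$

Averaging with the weights $\lambda_{\mathcal T}$ gives $h(X|Y_0)-D\le\Delta^{\mathrm G}-\Gamma$, where

$$\Gamma=g(P)-\sum_{\mathcal T}\lambda_{\mathcal T}g^{\mathcal T}(P^{\mathcal T}).$$

Since $\Delta^{\mathrm G}$ is continuous in the rates, each converse reduces to showing that $\Gamma\ge0$.

For the sum-rate, we use a maximizer from part 2 of Lemma 1 instead. The same argument applies, with only the weights $\alpha=\lambda_\emptyset$ and $\mu=\lambda_{\mathcal K}=1-\alpha$.

In each proof we choose a block-diagonal Hermitian matrix $A$ and put $\hat g^{\mathcal T}(Q)=g^{\mathcal T}(Q)-\mathrm{tr}(A_{\mathcal T}Q)$. By (6),

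$$\Gamma=\hat g(P)-\sum_{\mathcal T}\lambda_{\mathcal T}\hat g^{\mathcal T}(P^{\mathcal T})+\mathrm{tr}(A\Psi).\tag{7}$$

Below, (a)–(e) refer to Lemma 2.

## Appendix C: Proof of the Converse of Theorem 1

### 1) Condition (i)

Let $L=\Phi(\Lambda)$ and $A=\int_0^1F(tL)\,dt$, which is block diagonal by (b). By (a) and (d), for $0<\tau<1$,

$$g^k(L_k)-\int_\tau^1\mathrm{tr}[F^k(tL_k)L_k]\,dt=g^k(\tau L_k)\ge\tau\,\mathrm{tr}[F^k(L_k)L_k].$$

Since $F(tL)\succeq F(L)$, letting $\tau\to0$ shows that the integral defining $A$ converges and that $\hat g^k(L_k)\ge0$.

We have $P\preceq L$ and $P+t(L-P)\succeq tL$. By (a), $g(L)-g(P)\le\mathrm{tr}[A(L-P)]$, that is, $\hat g(P)\ge\hat g(L)$.

We also have $L_{\mathcal T}\preceq P^{\mathcal T}$ and $A\succeq F(L)$. By (a) and (b),

$$\hat g^{\mathcal T}(P^{\mathcal T})\le\sum_{k\in\mathcal T}\hat g^k(L_k)\le\hat g(L).$$

Finally, $\mathrm{tr}(A\Psi)\ge0$ by (e). Thus (7) gives $\Gamma\ge0$.

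### 2) Condition (ii)

Here $0<s<1$ and $\varepsilon\le1/6$. Put

$$p(c)=(c^{-1}I+B)^{-1},\qquad\kappa=\frac{\varepsilon}{s(1-\varepsilon)},\qquad c_0=\frac1{1+\kappa}\le1-\varepsilon,\qquad\theta=\frac{s}{s+\kappa}.$$

The matrices $p(c)$ commute, and $p(c)-p(c')=(1/c'-1/c)\,p(c)p(c')$.

We have $S\succeq(1-\varepsilon)I$ and, by the Schur complement, $S\succeq(1-s)^{-1}\Pi_k$. Combining these with weights $c_0/(1-\varepsilon)$ and $1-c_0/(1-\varepsilon)$ gives

$$S\succeq c_0I+(1-c_0)\Pi_k.\tag{8}$$

Choose $A=F(p(1-\varepsilon))$, and define

$$\Theta_k=A_k-F^k(p_k(1))\succeq0,\qquad\Theta_k'=F^k(p_k(c_0))-A_k\succeq0,\qquad a_k=\hat g^k(p_k(1-\varepsilon)).$$

By (a) and (d),

$$a_k\ge\hat g^k(p_k(1)),\qquad a_k\ge\hat g^k(p_k(c_0))\ge\mathrm{tr}[\Theta_k'p_k(c_0)].\tag{9}$$

*Lower bound on $\hat g(P)$.* We have $p(1-\varepsilon)\preceq P\preceq p(1+\varepsilon)$. The matrix $A-F(P)$ is positive semidefinite, and by (c) its $k$-th block is at most $\Theta_k$. Using (a) and $p(1+\varepsilon)p(1-\varepsilon)\preceq p(1)^2$,

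$$\begin{aligned}\hat g(P)&\ge\sum_ka_k-\mathrm{tr}\big[(A-F(P))(p(1+\varepsilon)-p(1-\varepsilon))\big]\\&\ge\sum_k\Big(a_k-\frac{2\varepsilon}{1-\varepsilon^2}\mathrm{tr}[\Theta_kp_k(1)^2]\Big).\end{aligned}\tag{10}$$

*Upper bound on $\hat g^{\mathcal T}(P^{\mathcal T})$.* Applying (a) from $p_{\mathcal T}(1-\varepsilon)$ gives

$$\hat g^{\mathcal T}(P^{\mathcal T})\le\sum_{j\in\mathcal T}a_j.$$

For $k\in\mathcal T$, (8) lets us start instead from the block-diagonal matrix with $p_k(1)$ in block $k$ and $p_j(c_0)$ in the other blocks. With (9), this gives

$$\hat g^{\mathcal T}(P^{\mathcal T})\le\sum_{j\in\mathcal T}a_j-\mathrm{tr}[\Theta_k(P_k^{\mathcal T}-p_k(1))]+\sum_{j\in\mathcal T\setminus k}\mathrm{tr}[\Theta_j'(P_j^{\mathcal T}-p_j(c_0))].$$

All these traces are nonnegative. Give weight $\theta/K$ to each of the latter bounds, and the remaining weight to the first. We obtain

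$$\hat g^{\mathcal T}(P^{\mathcal T})\le\sum_{k\in\mathcal T}\Big(a_k-\frac\theta K\mathrm{tr}[\Theta_k(P_k^{\mathcal T}-p_k(1))]+\theta\,\mathrm{tr}[\Theta_k'(P_k^{\mathcal T}-p_k(c_0))]\Big).\tag{11}$$

*Combining the bounds.* Let $w_k=\sum_{\mathcal T\ni k}\lambda_{\mathcal T}$. By (e), $\mathrm{tr}(A_k\Psi_k)\ge\mathrm{tr}(\Theta_k\Psi_k)\ge0$. Substituting (9)–(11) into (7) and using (6) yields

$$\Gamma\ge\sum_k\big(\mathrm{tr}[\Theta_k\Xi_k]+\mathrm{tr}[\Theta_k'\Xi_k']\big),$$

where

$$\begin{aligned}\Xi_k&=\frac\theta K\big(P_k-w_kp_k(1)\big)-\frac{2\varepsilon}{1-\varepsilon^2}p_k(1)^2,\\ \Xi_k'&=(1-\theta)(1-w_k)p_k(c_0)-\theta\big(P_k-p_k(c_0)\big).\end{aligned}$$

It remains to show that $\Xi_k$ and $\Xi_k'$ are positive semidefinite. First,

$$p_k(1-\varepsilon^2)\preceq P_k\preceq p_k(1).\tag{12}$$

The upper bound follows by setting $B_j=0$ for $j\ne k$. For the lower bound, $\Sigma^{-1}\preceq(2I-\Sigma)/(1-\varepsilon^2)$ gives $[\Sigma^{-1}]_k\preceq I/(1-\varepsilon^2)$, and $P_k\succeq([P^{-1}]_k)^{-1}$.

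Likewise, $[(S_{\mathcal T})^{-1}]_k\preceq[S^{-1}]_k\preceq(1-s)I$ gives $P_k^{\mathcal T}\succeq p_k(1/(1-s))$. By (6) and (12), $w_kp_k(1/(1-s))\preceq p_k(1)$, which is equivalent to

$$(1-w_k)I\succeq s\,p_k(1).$$

Together with (12), this gives

$$\Xi_k'\succeq\big((1-\theta)s-\theta\kappa\big)p_k(1)p_k(c_0)=0$$

and

$$\Xi_k\succeq\Big[\frac\theta K\Big(s-\frac{\varepsilon^2}{1-\varepsilon^2}\Big)-\frac{2\varepsilon}{1-\varepsilon^2}\Big]p_k(1)^2.$$

The last coefficient is nonnegative exactly when

$$2K\varepsilon+\frac{2K\varepsilon^2}{s^2(1-\varepsilon)}+(1+s)\varepsilon^2\le s.$$

Under (ii), the three terms are at most $2s/3$, $4s/15$ and $s/18$. These add up to $89s/90$, so $\Gamma\ge0$.

## Appendix D: Proof of Proposition 1

Let $\tau=0$, $B=\mathrm{diag}(b_1,b_2)$ and $r=|\rho|^2b_2/(1+b_2)$. Then

$$f_{\mathcal K}=\log\frac{1+(2-r)b_1}{1+(1-r)b_1}.$$

The constraints (2) imply $\log(1+(2-r)b_1)\le R_1$ and $\log(1+b_2)\le R_1+R_2$. Conversely, (2) is satisfied by $b_2=e^{R_2}-1$ and $b_1=(e^{R_1}-1)/(2-r)$. By Lemma 1,

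$$\lim_{R_1\downarrow0}\frac{\Delta^{\mathrm G}(R_1,R_2)}{R_1}=\frac1{2-|\rho|^2(1-e^{-R_2})}.$$

This limit is strictly increasing in $R_2$. For fixed $R_2>0$ and small $R_1>0$, it follows that

$$\tfrac12\Delta^{\mathrm G}(2R_1,2R_2)>\Delta^{\mathrm G}(R_1,R_2).$$

The left side is achievable at rates $(R_1,R_2)$ by describing only half of the samples. Since $\Delta^{\mathrm G}$ is continuous in $S$, the strict inequality persists for small $|\tau|$.

## Appendix E: Proof of Theorem 2

If $\alpha=0$, then (6) and $P\preceq P^{\mathcal K}$ force $P=P^{\mathcal K}$, so $\Gamma=0$. Otherwise, put

$$W=\frac{\mu(P^{\mathcal K}-P)+\Psi}{\alpha}\succeq0.$$

By (6), $\mathrm{bd}(W)=\mathrm{bd}(P)$.

Write $p=(I+B)^{-1}=\mathrm{diag}(p_1,\dots,p_K)$, and order the agents so that $p_1\le\dots\le p_K$. We have $(1-\varepsilon)p\preceq P\preceq(1+\varepsilon)p$. The proof of (12) uses only $\varepsilon<1$, so $(1-\varepsilon^2)p_k\le P_k\le p_k$. Hence $W\preceq K\,\mathrm{bd}(W)\preceq Kp$.

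For $0\le m\le K$, define

$$Q^{(m)}=P-\frac{W}{3K}-\frac13\sum_{k\le m}p_k\Pi_k\ \succeq\ \Big(\frac13-\varepsilon\Big)p\succ0.$$

Choose $A=F(\Phi((1-\varepsilon)I))$, so that $A\succeq F(P)$. By (c) and (e), $\mathrm{tr}[F(P)\Psi]\ge0$. Two applications of (a) give

$$\begin{aligned}\Gamma&\ge\alpha\big(g(P)-\mathrm{tr}[F(P)W]\big)\\&=\alpha\big(\hat g(P)+\mathrm{tr}[(A-F(P))W]\big)\ \ge\ \alpha\,\hat g(Q^{(0)}).\end{aligned}\tag{13}$$

*Step 1: the matrix $C=\Phi^{-1}(Q^{(k-1)})$ satisfies $C_k\le1-\varepsilon$.*

Let $u$ be the $k$-th column of $W$. Then $W\succeq uu^\dagger$, because $W_k\le1$, and $|u_j|^2\le p_jp_k$. Let $v$ be $u$ with its first $k-1$ entries set to zero. The Cauchy-Schwarz inequality gives

$$vv^\dagger\preceq\sigma\,(P-Q^{(k-1)}),\qquad\sigma=3K+3(k-1).$$

Since $Q^{-1}\succeq P^{-1}+P^{-1}(P-Q)P^{-1}$ for $Q\succ0$, we get $C^{-1}\succeq\Sigma^{-1}+P^{-1}vv^\dagger P^{-1}/\sigma$. With $r=\Sigma P^{-1}v$, the matrix inversion lemma gives

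$$C_k\le1-\frac{|r_k|^2}{\sigma+r^\dagger\Sigma^{-1}r}.$$

Write $r=z+(\Sigma-I)Bv$, where $z=p^{-1}v$. We have $z_k\ge1-\varepsilon^2$, and the ordering gives $|z_j|\le\sqrt{p_k/p_j}\le1$ for $j\ge k$. Thus $\|Bv\|\le\|z\|\le\sqrt{K-k+1}$. It follows that

$$|r_k|\ge1-\varepsilon^2-\varepsilon\sqrt K>0.9,\qquad r^\dagger\Sigma^{-1}r\le\frac{(1+\varepsilon)^2}{1-\varepsilon}\|z\|^2\le3(K-k+1).$$

Therefore $C_k\le1-0.81/(6K)\le1-\varepsilon$.

By Step 1 and (c), $[F(Q)]_k\ge A_k$ whenever $0\prec Q\preceq Q^{(k-1)}$. Consequently,

$$\hat g(Q^{(0)})\ge\dots\ge\hat g(Q^{(K)}),\qquad\mathrm{bd}(F(Q^{(K)}))\succeq A.\tag{14}$$

*Step 2: $\hat g(Q^{(K)})\ge0$.*

Write $Q=Q^{(K)}$, $L^-=(\frac13-\varepsilon)p$ and $L^+=(\frac23+\varepsilon)p$, so that $L^-\preceq Q\preceq L^+$. Let $\Theta=F(L^-)-A$, which is diagonal.

The matrix $F(L^-)-F(Q)$ is positive semidefinite, and by (14) its diagonal is at most $\Theta$. In particular, $\Theta\succeq0$. By (d) and (a),

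$$\hat g(Q)\ge\mathrm{tr}(\Theta L^-)+\mathrm{tr}[(F(Q)-A)(Q-L^-)]\ge\mathrm{tr}(\Theta Q)-\mathrm{tr}[\Theta(L^+-L^-)].$$

Since $K\ge2$ and $\varepsilon\le1/16$,

$$\mathrm{bd}(Q)\succeq\Big(\frac56(1-\varepsilon^2)-\frac13\Big)p\succeq\Big(\frac13+2\varepsilon\Big)p=L^+-L^-.$$

Thus $\hat g(Q)\ge0$, and (13) and (14) give $\Gamma\ge0$.

## Appendix F: Proof of Theorem 3

Let $B=B(R)$ be a maximizer from part 2 of Lemma 1. We have

$$f_{\mathcal K}(B)=\log\frac{|S|}{|\Sigma|}-\log|I+P^{\mathcal K}G|.$$

Testing large multiples of the identity shows that $\Delta^{\mathrm G}_{\rm sum}(R)\to\log(|S|/|\Sigma|)$. Hence $\mathrm{tr}(P^{\mathcal K}G)\to0$. Since $P^{\mathcal K}\succeq(\|S^{-1}\|I+B)^{-1}$ and every $G_k\succ0$,

$$\lambda_{\min}(B)\to\infty\quad\text{as }R\to\infty.\tag{15}$$

### 1) Proof of part 1

For large $R$, (15) gives $\Psi=0$. Taking traces in (6),

$$\alpha\,\mathrm{tr}P=\mu\,\mathrm{tr}(PGP^{\mathcal K})\le\|G\|\,\|P^{\mathcal K}\|\,\mathrm{tr}P.$$

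Thus $\alpha\to0$ and $\mu\to1$.

We fix some constants that do not depend on $R$. Choose $C_k$ strictly between the two sides of (3), whose right side is $([S^{-1}]_k)^{-1}$. Let $C^{(k)}$ be block diagonal, with $C_k$ in block $k$ and $cI$ elsewhere. Take $c>0$ so small that

$$cI\preceq\Sigma,\qquad cI\preceq C^{(k)}\prec S\quad\text{for all }k.$$

Choose $u\in(0,1)$ and $\gamma>0$ with $S^{-1}+uG\prec(C^{(k)})^{-1}$ and $G_k\succ\gamma I$ for all $k$. Finally, choose $t>1/c$ so that

$$\Big[\Big(\Sigma^{-1}+tG+t\sum_{j<k}\Pi_j\Big)^{-1}\Big]_k\prec C_k\quad\text{for all }k.$$

This is possible because, as $t\to\infty$, the left side tends to the left side of (3).

For $0\le m\le K$, define

$$Q^{(m)}=P-t(P^{\mathcal K}-P)-t\sum_{j\le m}\Pi_jB^{-2}.$$

The map $Q\mapsto B-BQB$ is affine, reverses order, and sends $\Phi(C)$ to $(C+B^{-1})^{-1}$. By (15), the images of $P^{\mathcal K}$, $P$ and $Q^{(m)}$ tend to $S^{-1}$, $\Sigma^{-1}$ and $\Sigma^{-1}+tG+t\sum_{j\le m}\Pi_j$, respectively. Hence, for large $R$ and all $k$,

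$$0\prec Q^{(K)}\preceq\Phi(cI),\qquad[\Phi^{-1}(Q^{(k-1)})]_k\preceq C_k,\tag{16}$$

$$P^{\mathcal K}-u(P^{\mathcal K}-P)\succeq\Phi(C^{(k)}),\qquad[P^{\mathcal K}-P]_k\succeq\gamma B_k^{-2}.\tag{17}$$

Choose $A=F(\Phi(cI))$, and put

$$\Theta_k=A_k-F^k(\Phi(C_k))\succeq0,\qquad\omega=\hat g(P)-\hat g(P^{\mathcal K}).$$

By (a), $\omega$ is the average of $\mathrm{tr}[(A-F)(P^{\mathcal K}-P)]$ over the segment from $P$ to $P^{\mathcal K}$. On the whole segment, $A-F\succeq A-F(P)\succeq0$. On its last fraction $u$, (17) gives $A-F\succeq A-F(\Phi(C^{(k)}))$, and the latter matrix has $\Theta_k$ in block $k$ and zeros elsewhere. Therefore

$$\omega\ge\mathrm{tr}[(A-F(P))(P^{\mathcal K}-P)]\ge0,\qquad\omega\ge u\gamma\,\mathrm{tr}(\Theta_kB_k^{-2}).$$

Using (a), (c), (d) and (16), we obtain

$$\begin{aligned}\hat g(P)-\hat g(Q^{(0)})&\ge-t\omega,\\ \hat g(Q^{(k-1)})-\hat g(Q^{(k)})&\ge-t\,\mathrm{tr}(\Theta_kB_k^{-2})\ge-\frac{t\omega}{u\gamma},\\ \hat g(Q^{(K)})&\ge0.\end{aligned}$$

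Adding these and using (7),

$$\Gamma=\alpha\hat g(P)+\mu\omega\ge\Big[\mu-\alpha t\Big(1+\frac K{u\gamma}\Big)\Big]\omega.$$

The bracket does not depend on the code and tends to one. Thus $\Gamma\ge0$ for all large $R$.

### 2) Proof of part 2

Both coefficients of $\bar X$ are nonzero, because $G_k>0$. We drop the normalization of $\Sigma$ and rescale the observations so that $\bar X=Y_1-Y_2$.

Let $q(a)=a^\dagger S^{-1}a$, and let $\varphi\propto e^{-q}$ be the density of $Y$. Since $\mathrm{Var}(Y_k|\bar X)=1/q(1,1)$, the hypothesis reads

$$q_1:=q(1,1)<q_2:=\min\{q(1,0),q(0,1)\}.$$

The parallelogram law gives $q(1,-1)>q_2$.

*Folding the observations.* For $d>2$, define

$$\xi_k=\mathbf 1\{|Y_k-d/2|<1\},\qquad\tilde Y_k=Y_k-d\xi_k.$$

Then $h(\tilde Y)=h(Y)-H(\xi|\tilde Y)$.

When both coordinates of $\tilde Y$ lie within distance one of $-d/2$, both $\xi=(0,0)$ and $\xi=(1,1)$ are possible. Each has joint density at least $e^{-q_1d^2/4-O(d)}$ there. Conditional entropy is at least the minimum error probability, so

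$$H(\xi|\tilde Y)\ge e^{-q_1d^2/4-O(d)}.\tag{18}$$

Estimate $\xi_1-\xi_2$ by $i_1-i_2$, where $i\in\{0,1\}^2$ maximizes $\varphi(\tilde Y+di)$. An error requires $\varphi(Y+da)\ge\varphi(Y)$ for some $a\in\{\pm(1,0),\pm(0,1),\pm(1,-1)\}$. Each such event has probability at most

$$\mathbb E\sqrt{\varphi(Y+da)/\varphi(Y)}=e^{-q(a)d^2/4}.$$

The error probability is therefore at most $\delta=6e^{-q_2d^2/4}$.

Let $\chi(x)=h_b(x)+x\log2$, where $h_b$ is the binary entropy function. By (18) and $q_1<q_2$, we can fix $d$ so large that $2\delta<1/2$ and

$$\eta:=H(\xi|\tilde Y)-2\chi(2\delta)>0.$$

*First layer.* Write $B(R)=\mathrm{diag}(b_1,b_2)$. By Lemma 1, $R\ge\log(|S|b_1b_2)$. By (15), the optimal Gaussian scheme estimates $\bar X$ with squared error $(1+o(1))(b_1^{-1}+b_2^{-1})$ as $R\to\infty$.

Apply Berger-Tung coding to $\tilde Y$, with test channels $U_k=\tilde Y_k+\tilde N_k$ and $\mathrm{Var}(\tilde N_k)=e^{-\eta/4}/b_k$. Differential entropy is upper semicontinuous under weak convergence with convergent second moments, so $h(U)\le h(\tilde Y)+o(1)$. The sum-rate of this layer is thus

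$$I(\tilde Y;U)\le R+\frac\eta2-H(\xi|\tilde Y)+o(1).$$

The decoder obtains a sequence $\hat U^n$ whose average error covariance, as an estimate of $\tilde Y^n$, is at most $(1+o(1))e^{-\eta/4}B^{-1}$.

*Second layer.* The decision rule above is locally constant outside finitely many real hyperplanes, and $\tilde Y$ has a density. For large $R$, applying the rule to $\hat U_i$ therefore gives an average error probability of at most $2\delta$. By Fano's inequality and concavity,

$$\tfrac1nH(\xi_1^n-\xi_2^n\,|\,\hat U^n)\le\chi(2\delta).$$

Over many independent blocks, both agents apply the same linear hash over $\mathbb F_3$ to their bits, as in [19]. The decoder subtracts the two hashes. Linear Slepian-Wolf coding with side information $\hat U^n$ then recovers $\xi_1-\xi_2$ with vanishing error probability, at any rate above $\chi(2\delta)$ per agent. The total rate of the two layers is at most $R-\eta/2+o(1)$.

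*Reconstruction.* The decoder estimates $\bar X$ by $\hat U_1-\hat U_2+d(\xi_1-\xi_2)$. The last term is bounded, so hash decoding errors contribute negligibly. The squared error is at most

$$(1+o(1))\,e^{-\eta/4}(b_1^{-1}+b_2^{-1}),$$

which for large $R$ is strictly below that of the optimal Gaussian scheme.

In both schemes, the squared error for $X$ exceeds that for $\bar X$ by $\mathrm{Var}(X|Y)$. A Gaussian density centered at the new estimate therefore has logarithmic loss strictly below $h(X)-\Delta^{\mathrm G}_{\rm sum}(R)$. This completes the proof.
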